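\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\bbC}{\mathbb C}
\newcommand{\catO}{\mathcal O}
\newcommand{\calS}{\mathcal S}
\newcommand{\calH}{\mathcal H}
\newcommand{\calC}{\mathcal C}
\newcommand{\calG}{\mathcal G}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\bi}{\mathbf i}
\newcommand{\bd}{\mathbf d}
\newcommand{\bff}{\mathbf f}
\newcommand{\bB}{\mathbf B}
\newcommand{\bT}{\mathbf T}
\newcommand{\sH}{\mathsf H}
\newcommand{\pH}{{}^p\!H}
\newcommand{\pr}[1]{\big|_{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ad}{ad}

\newtheorem{proposition}{Proposition}[section]
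\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{A Bernstein--Gelfand classification for tensor products\\
of infinite-dimensional modules in $\catO$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the indecomposable summands of the $r$-fold tensor product,
viewed as a functor between regular integral blocks of the BGG category
$\catO$ of a semisimple Lie algebra. Up to translation there are finitely many.
They are indexed by simple perverse sheaves on a product of $r+1$ flag varieties,
or equivalently by analogues of Soergel bimodules with $r+1$ polynomial actions.
On simple modules their values are gradable and are represented by linear
complexes of tilting modules. For $\mathfrak{sl}_n$ the indexing set is a part
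of the canonical basis attached to a star-shaped graph. This gives formulas for
the graded multiplicities in tensor products of simple highest weight modules,
and decides which blocks of such a product are semisimple or tilting.
For $\mathfrak{sl}_3$ and $r=2$ the list consists of $69$ functors.
\end{abstract}

\section{Introduction}

Let $\g$ be a complex semisimple Lie algebra. By the theorem of Bernstein and
Gelfand~\cite{bg}, tensoring with finite dimensional modules produces only
finitely many indecomposable endofunctors of the principal block $\catO_0$,
one for each element of the Weyl group. The Kazhdan--Lusztig basis describes
how they act on simple modules, including the grading on the result~\cite{ma3}.

K\aa hrstr\"om~\cite{ka} showed that both factors may be infinite dimensional.
He studied the exact bifunctor $G_MN=(M\otimes N)|_0$ on $\catO_0$ and its
adjoints, and computed its `multiplication table' on simple modules for
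$\mathfrak{sl}_3$. In general, characters give the composition factors of such
a product, but not the way they are glued together. Decompositions for
$\mathfrak{sl}_2$ can be found in~\cite{troost}, and Mudrov~\cite{mudrov}
characterises complete reducibility by the non-degeneracy of the contravariant
form on singular vectors. We know of no earlier counterpart, for two infinite
dimensional factors, of either the Bernstein--Gelfand theorem or the
Kazhdan--Lusztig description.

This paper provides both. We call a direct summand of
\[
 (M_1,\dots,M_r)\mapsto (M_1\otimes\dots\otimes M_r\otimes E)\pr0,
 \qquad M_j\in\catO_0,\quad \dim E<\infty,
\]
a \emph{tensor functor} in $r$ variables. For $r=1$ these are the projective
functors, and for $r=2$, $E=\bbC$ we get K\aa hrstr\"om's bifunctor. We classify
the indecomposable tensor functors for every $\g$ and $r$. The list is finite,
and the tensor product between arbitrary regular integral blocks is a direct
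sum of members of this one list. The highest weights affect only the
multiplicities. For $\mathfrak{sl}_n$, the role of the Kazhdan--Lusztig basis
is taken by Lusztig's canonical basis for the star-shaped graph with $r+1$ arms
of length $n-1$.

Section~\ref{sec:notation} fixes notation and relates tensor products to
sheaves on products of flag varieties. Section~\ref{sec:main} contains the
classification, Theorem~\ref{thm:main}. In Section~\ref{sec:simple} we apply the
functors to simple modules, and determine the minimal tilting complexes and
graded multiplicities of the resulting modules. In Section~\ref{sec:canonical}
we compute all the numbers involved for $\mathfrak{sl}_n$
(Theorem~\ref{thm:canonical}). Section~\ref{sec:example} returns to
K\aa hrstr\"om's table for $\mathfrak{sl}_3$. We treat only integral weights,
and outside type $A$ we do not obtain a combinatorial rule for the multiplicities.

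Several of our tools come from other settings. Lemma~\ref{lem:pairing} is a form
of the duality of Arkhipov and Soergel~\cite{so98}. Zuckerman functors have been
used to control branching multiplicities by Kitagawa~\cite{kitagawa}. The
filtration in the proof of Proposition~\ref{prop:schur} is the usual one for
convolution algebras~\cite{cg,vv}, and Proposition~\ref{prop:soergel} follows
Soergel's treatment of the case $r=1$~\cite{so01}. Star-shaped quivers were
applied to finite dimensional tensor products by Derksen and Weyman~\cite{dw}.

\section{Notation and preliminaries}
\label{sec:notation}

Fix a triangular decomposition $\g=\n_-\oplus\h\oplus\n_+$. Let $W$ be the Weyl
group, $w_0$ its longest element, and $N=\ell(w_0)$. Let $G$ be the simply
connected group with Lie algebra $\g$, and $B=TU$ the Borel subgroup with Lie
algebra $\h\oplus\n_+$. All weights are integral. We write $L(\xi)$,
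$\Delta(\xi)$, $P(\xi)$ and $T(\xi)$ for the simple, Verma, indecomposable
projective and indecomposable tilting modules in $\catO$, and abbreviate
$L(w\cdot0)$ to $L(w)$, and so on. Put
\[
 \bar w=ww_0,\qquad \bar\xi=-\xi-2\rho,\qquad \lambda^*=-w_0\lambda,
\]
so that $\overline{w\cdot0}=\bar w\cdot0$.

If $\lambda+\rho$ is dominant, $\catO_\lambda$ is the block of $L(\lambda)$ and
$\tau_\lambda\colon\catO_0\to\catO_\lambda$ is the translation functor. It sends
$\Delta(w)$ to $\Delta(w\cdot\lambda)$, every simple module in $\catO_\lambda$
has the form $\tau_\lambda L(w)$, and $\tau_\lambda$ is an equivalence if
$\lambda$ is dominant~\cite{hu}. Each object of $D^b(\catO_\lambda)$ is
represented by a unique minimal bounded complex of tilting modules.

A tensor product $V$ of modules from $\catO$ has finite dimensional weight spaces
and is the direct sum of its projections $V|_\lambda\in\catO_\lambda$,
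see~\cite[Section~2]{ka}. We use relative Lie algebra cohomology, centred at
its middle degree:
\[
 \sH^i(V)=H^{N+i}(\g,\h;V).
\]

\begin{lemma}
\label{lem:pairing}
There is a contravariant equivalence
$\Omega\colon D^b(\catO_\lambda)\to D^b(\catO_{\lambda^*})$ with
$\Omega T(\xi)\cong P(\bar\xi)$ and
\[
 \sH^i(V\otimes K)\cong\Hom(\Omega V,K[i]),
\]
naturally in $V\in D^b(\catO_\lambda)$ and $K\in D^b(\catO)$. In particular:
\begin{enumerate}[(a)]
\item Let $\bT=\bigoplus_{w\in W}T(w)$. Then $\sH^i(V\otimes\bT)=0$ for
$V\in\catO$ and $i\ne0$, and $V\mapsto\sH^0(V\otimes\bT)$ is an equivalence from
$\catO_0$ to the category of finite dimensional $\End(\bT)$-modules.
\item The multiplicity of $T(\xi)$ in the $i$th term of the minimal tilting
complex of $V$ is $\dim\sH^i(V\otimes L(\bar\xi))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Poincar\'e duality, the tensor identity and Shapiro's lemma give
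\begin{equation}
\label{eq:verma}
\begin{split}
 \sH^i(\Delta(\xi)\otimes K)&\cong H_{N-i}(\n_+,\bbC_\xi\otimes K)^{\h}\\
 &\cong H^i(\n_+,K)_{\bar\xi}\cong\Ext^i_\catO(\Delta(\bar\xi),K).
\end{split}
\end{equation}
Hence $\catO_\lambda$ pairs to zero with every block except $\catO_{\lambda^*}$.
For $V\in\catO_\lambda$, each term
$(\Lambda^j(\g/\h)^*\otimes V\otimes K)^\h$ of the standard complex is an exact
functor of $K\in\catO_{\lambda^*}$, so it is represented by a projective module.
This defines a triangulated functor $\Omega$ satisfying the stated formula, and
$\Omega\Delta(\xi)\cong\Delta(\bar\xi)$ by~\eqref{eq:verma}. The composite
\[
 \Hom(\Delta(\xi),V)\to\Hom(\Omega V,\Omega\Delta(\xi))
 \cong\sH^0(V\otimes\Delta(\bar\xi))\cong\Hom(\Delta(\xi),V)
\]
is natural in $V\in D^b(\catO_\lambda)$ and does not kill the identity of
$\Delta(\xi)$. As $\End\Delta(\xi)=\bbC$, it is a non-zero scalar. Verma modules
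generate the derived category, so $\Omega$ is fully faithful.

By~\eqref{eq:verma}, $\sH^i(T(\xi)\otimes K)=0$ for $i\neq0$ if $K$ has a Verma
flag or a dual Verma flag. For an arbitrary module $K$, a projective resolution
gives the vanishing for $i>0$, and an injective resolution gives it for $i<0$.
Thus $\Omega T(\xi)$ is an indecomposable projective module. Since
$\Hom(\Omega T(\xi),\Delta(\mu))\cong\Hom(\Delta(\bar\mu),T(\xi))$, the smallest
$\mu$ for which this space is non-zero is $\bar\xi$. Hence
$\Omega T(\xi)\cong P(\bar\xi)$, and $\Omega$ is an equivalence. Now (a) holds
because $\Omega\bT$ is a projective generator, and (b) holds because $\Omega$
takes minimal tilting complexes to minimal projective complexes.
\end{proof}

From now on fix $r\geq1$, and put $m=r+1$ and $X=G/B$. Let $C_y=ByB/B$, and let
$\IC(w)$ be the intersection cohomology sheaf of the closure of $C_{\bar w}$.
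For $\bw\in W^m$ put $\IC(\bw)=\IC(w_1)\boxtimes\dots\boxtimes\IC(w_m)$.
Groups act diagonally on products. We use equivariant constructible derived
categories with complex coefficients~\cite{bl94}, and $\Hom^\bullet$ denotes the
space of morphisms of all degrees.

For a $G$-variety $Y$ and $K\in D_B(Y)$, let $\widetilde K\in D_G(X\times Y)$ be
the object which restricts to $K$ over the base point of $X$. With
$p\colon X\times Y\to Y$ the projection, put
\[
 \Av K=p_*\widetilde K[N].
\]
By the decomposition theorem~\cite{bbd}, $\Av\IC(\bw)$ is a direct sum of shifts
of simple $G$-equivariant perverse sheaves on $X^m$. Let $\calS$ be the finite
set of those which occur for some $\bw$, and define
\[
 c_{\bw,S}(v)=\sum_i\bigl[\pH^i\Av\IC(\bw):S\bigr]v^i,\qquad S\in\calS.
\]
Verdier duality gives $c_{\bw,S}(v)=c_{\bw,S}(v^{-1})$.

On the algebraic side, let $Z^i$ be the $(N+i)$th derived Zuckerman functor from
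$(\g^m,T)$-modules to $(\g^m,G)$-modules, for the diagonal embedding
$\g\subset\g^m$. We need two standard facts.
\begin{enumerate}
\item[(Z1)] For finite dimensional $G$-modules $E$ there are natural isomorphisms
$(Z^iK\otimes E)^G\cong\sH^i(K\otimes E)$, and $Z^i$ commutes with the
translation functors of $\g^m$, see~\cite{kv}.
\item[(Z2)] Localisation and the Riemann--Hilbert correspondence identify
$D^b(\catO_0)$ with $D_B(G/U)$, and $L(w)$ with the perverse pull-back of $\IC(w)$.
They identify the $G$-equivariant perverse sheaves on $(G/U)^m$ having unipotent
monodromy along the fibres over $X^m$ with a Serre subcategory of
$(\g^m,G)$-modules. Under these identifications, $Z^i$ agrees with $\pH^i\Av$ on
$M_1\boxtimes\dots\boxtimes M_m$, naturally in $M_j\in D^b(\catO_0)$.
See~\cite{bb,bgs,bl95,mp}. (Both the derived Zuckerman functor and $\Av[-N]$ are
right adjoint to forgetting equivariance.)
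\end{enumerate}
Thus each $S\in\calS$ is also a simple $(\g^m,G)$-module. Let $\calH$ be the
category of $(\g^m,G)$-modules of finite length with composition factors in
$\calS$. Since $\Av$ commutes with pull-back from $X^m$, we have
\begin{equation}
\label{eq:zsimple}
 \sum_i\bigl[Z^i(L(w_1)\boxtimes\dots\boxtimes L(w_m)):S\bigr]v^i=c_{\bw,S}(v),
\end{equation}
and all the modules $Z^i(M_1\boxtimes\dots\boxtimes M_m)$ lie in $\calH$.
By (Z1), the objects of $\calH$ and their translates have finite $G$-multiplicities.
If every $\lambda_j+\rho$ is dominant, we may therefore define the integers
\[
 d_S(\lambda_1,\dots,\lambda_m)=
 \dim\bigl((\tau_{\lambda_1}\boxtimes\dots\boxtimes\tau_{\lambda_m})S\bigr)^G.
\]

\begin{lemma}
\label{lem:exact}
For each $S\in\calS$ there is an exact functor $\Psi_S$ from $\calH$ to finite
dimensional vector spaces with $\dim\Psi_S(S')=\delta_{S,S'}$. Every exact linear
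functor $\Psi$ between these categories is isomorphic to
$\bigoplus_S\Psi_S^{\oplus\dim\Psi(S)}$.
\end{lemma}

\begin{proof}
The functor $\Psi(-)^*$ is represented by an injective object of the
ind-completion of $\calH$. Such an object is a direct sum of injective hulls
$I_S$ of simple objects~\cite{gabriel}. As $\End S=\bbC$, the multiplicity of
$I_S$ is $\dim\Psi(S)$. Take $\Psi_S=\Hom(-,I_S)^*$.
\end{proof}

Let $R=H^\bullet_B(\mathrm{pt})=H^\bullet_G(X)=\operatorname{Sym}(\h^*)$,
with $\h^*$ in degree $2$.

\begin{lemma}
\label{lem:parity}
\begin{enumerate}[(a)]
\item Let $f\colon\Sigma\to X^k$ be $T$-equivariant, where $\Sigma$ is smooth and
projective with finitely many $T$-fixed points. For every product
$i\colon C\hookrightarrow X^k$ of Schubert cells, $H_T^\bullet(C,i^!f_*\bbC)$ is
free over $R$ and vanishes in odd degrees.
\item For $x,y,z\in W$, the $R$-module $\Hom^\bullet_T(\IC(x),y\IC(z))$ is free
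and lives in degrees congruent to $\ell(x)+\ell(z)$ modulo $2$. Here $y$ acts by
left translation.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to an even shift, the module in (a) is the equivariant Borel--Moore homology
of $f^{-1}(C)$. The cell $C$ is an attracting set of a generic dominant
cocharacter. So $f^{-1}(C)$ is paved by Bia\l ynicki-Birula cells of $\Sigma$,
which proves (a). For (b), $\IC(x)$ is an iterated extension of objects
$i_!\bbC_C[k]$ with $k\equiv\ell(\bar x)$, by~\cite{kl}. The sheaf
$y\IC(z)$ is a summand of $f_*\bbC[\ell(\bar z)]$ for a translate $f$ of a
Bott--Samelson resolution. Now apply (a).
\end{proof}

In particular the K\"unneth formula holds: the $T$-equivariant morphisms from
$\IC(\bw)$ to $y\IC(\bw')$ form the tensor product over $R$ of the corresponding
spaces for the $m$ factors.

\section{The functors}
\label{sec:main}

The following is our main result. Its proof takes up most of this section.

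\begin{theorem}
\label{thm:main}
There are functors $\Theta_S\colon\catO_0^{\,r}\to\catO_0$, $S\in\calS$, exact in
each variable, with the following properties.
\begin{enumerate}[(a)]
\item The map $S\mapsto\Theta_S$ is a bijection from $\calS$ to the set of
isomorphism classes of indecomposable tensor functors in $r$ variables. Every
tensor functor is a finite direct sum of these, with unique multiplicities.
\item For every finite dimensional module $E$,
\[
 (M_1\otimes\dots\otimes M_r\otimes E)\pr0\cong
 \bigoplus_{S\in\calS}\Theta_S(M_1,\dots,M_r)^{\oplus\dim(S\otimes E)^G}.
\]
\item If $\lambda_1+\rho,\dots,\lambda_r+\rho$ and $\nu$ are dominant, then
\[
 (\tau_{\lambda_1}M_1\otimes\dots\otimes\tau_{\lambda_r}M_r)\pr\nu\cong
 \bigoplus_{S\in\calS}
 \tau_\nu\Theta_S(M_1,\dots,M_r)^{\oplus d_S(\lambda_1,\dots,\lambda_r,\nu^*)}.
\]
\end{enumerate}
Both isomorphisms are natural in $M_1,\dots,M_r$.
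\end{theorem}

Using Lemma~\ref{lem:pairing}(a), we define $\Theta_S$ by the equality of
$\End(\bT)$-modules
\[
 \sH^0\bigl(\Theta_S(M_1,\dots,M_r)\otimes\bT\bigr)
 =\Psi_SZ^0(M_1\boxtimes\dots\boxtimes M_r\boxtimes\bT).
\]
By (Z1) and Lemma~\ref{lem:pairing}(a), the module
$Z^i(M_1\boxtimes\dots\boxtimes M_r\boxtimes\bT)$ has no $G$-types for $i\neq0$,
so it vanishes. Hence $\Theta_S$ is exact in each variable. We also get
\begin{equation}
\label{eq:derived}
 \sH^i\bigl(\Theta_S(M_1,\dots,M_r)\otimes K\bigr)\cong
 \Psi_SZ^i(M_1\boxtimes\dots\boxtimes M_r\boxtimes K),
\end{equation}
naturally in $M_j,K\in D^b(\catO_0)$. Indeed, represent $K$ by a complex of tilting
modules. By the vanishing above, both sides are then computed by applying the
functors with $i=0$ termwise and taking cohomology.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) and (c)]
For (b), apply Lemma~\ref{lem:exact} to the functor $(-\otimes E)^G$, evaluate at
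$Z^0(M_1\boxtimes\dots\boxtimes M_r\boxtimes\bT)$, and use (Z1).

For (c), put $V=\tau_{\lambda_1}M_1\otimes\dots\otimes\tau_{\lambda_r}M_r$ and use
instead the exact functor
$((\tau_{\lambda_1}\boxtimes\dots\boxtimes\tau_{\lambda_r}\boxtimes\tau_{\nu^*})(-))^G$.
By (Z1), its value at the same object is
\[
 \sH^0(V\otimes\tau_{\nu^*}\bT)\cong\sH^0(V|_\nu\otimes L(\nu^*)\otimes\bT)
 \cong\sH^0\bigl(\tau_\nu^{-1}(V|_\nu)\otimes\bT\bigr).\qedhere
\]
\end{proof}

It remains to see that the $\Theta_S$ are indecomposable and distinct. The
difficulty is that $\Av$ is not full, so a natural transformation between tensor
functors has no formal reason to respect the decomposition of $\Av\IC(\bw)$.
We will show that the missing morphisms are generated by Demazure operators, and
that these are controlled by the hard Lefschetz theorem.

Let $\calC\subset D_B(X^m)$ be the full subcategory of finite sums of shifts of
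the $\IC(\bw)$. For $K\in\calC$ put
\[
 \Phi_S(K)=\bigoplus_i\Psi_S(\pH^i\Av K).
\]
This is the graded multiplicity space of $S$ in $\Av K$, and every element of
$\Hom_G^\bullet(\Av K,\Av K')$ induces a map $\Phi_S(K)\to\Phi_S(K')$.
Fix $S,S'\in\calS$ and a family of maps of degree zero
\[
 \eta_K\colon\Phi_S(K)\to\Phi_{S'}(K)
\]
which commute with $\Av f$ for all $f\in\Hom_B^\bullet(K,K')$. In particular they
are $R$-linear.

Let $s$ be a simple reflection, with root $\alpha$ and minimal parabolic subgroup
$P_s$. Let $\calC_s$ consist of the sums of shifts of those $\IC(\bw)$ whose
factors are all $P_s$-equivariant. For $K\in\calC_s$, the object $\widetilde K$ is
pulled back from $G/P_s\times X^m$. Integration along the fibres of $X\to G/P_s$,
followed by pull-back, defines the Demazure operator
$\partial_s\colon\Av K\to\Av K[-2]$.

\begin{lemma}
\label{lem:demazure}
For $K\in\calC_s$, the map $\eta_K$ commutes with $\partial_s$.
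\end{lemma}

\begin{proof}
We may assume $K=\IC(\bw)$. Up to shift, $\widetilde K$ is the pull-back of an
intersection cohomology sheaf on $G/P_s\times X^m$. Let $A$ be its direct image on
$X^m$, and $A_S$ the graded multiplicity space of $S$ in $A$. The projective bundle
theorem gives
\[
 \Phi_S(K)=A_S\oplus\alpha A_S,
\]
up to a shift which does not depend on $S$. The ring $R^s$ preserves both
summands. The operator $\partial_s$ kills $A_S$ and sends $\alpha a$ to a fixed
multiple of $a$.

Write $\eta_K(a)=\eta_0(a)+\alpha\eta_1(a)$ for $a\in A_S$. Then
$\eta_1\colon A_S\to A_{S'}$ is $R^s$-linear of degree $-2$. Let $\omega\in R^s$ be
an ample class on $G/P_s$. By the relative hard Lefschetz
theorem~\cite[6.2.10]{bbd}, $A_S$ and $A_{S'}$ are finite dimensional
$\mathfrak{sl}_2$-modules with raising operator $\omega$, graded by weight.
The element $\eta_1\in\Hom_\bbC(A_S,A_{S'})$ has weight $-2$ and is killed by the
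raising operator, so it is zero. Thus
$\eta_K(a+\alpha a')=\eta_0(a)+\alpha\eta_0(a')$, which proves the lemma.
\end{proof}

\begin{lemma}
\label{lem:factor}
Let $sy<y$. For each $K\in\calC$ there are $\hat K\in\calC_s$ and a morphism
$g\colon K\to\hat K$ in $\calC$ such that
\[
 g^*\colon\Hom_T^\bullet(\hat K,yK')\to\Hom_T^\bullet(K,yK')
\]
is surjective for all $K'\in\calC$.
\end{lemma}

\begin{proof}
By the K\"unneth formula it is enough to treat one factor, so let $K$ and $K'$ be
sheaves of the form $\IC(w)$ on $X$. Let $a\colon P_s\times^BX\to X$ be the action
map, $K^\dagger$ the complex on $P_s\times^BX$ induced by $K$, and
$\hat K=a_*K^\dagger[2]$. By the decomposition theorem, $\hat K$ is a sum of shifts
of $P_s$-equivariant sheaves $\IC(w)$. Let $g$ be the Gysin map of the fibre over
the base point of $P_s/B$.

The complement of the point $s$ in $P_s/B$ is the orbit of the base point under
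the root subgroup $U_{-\alpha}$. This gives a $T$-equivariant triangle
\[
 a_!(\bbC_{U_{-\alpha}}\boxtimes K)[2]\to\hat K\to sK[2]\to,
\]
and $g$ factors through its first term. Since $y^{-1}(-\alpha)$ is positive, $yK'$
is $TU_{-\alpha}$-equivariant. Adjunction and the contractibility of $U_{-\alpha}$
show that the Gysin map induces
\[
 \Hom_T^\bullet\bigl(a_!(\bbC_{U_{-\alpha}}\boxtimes K)[2],yK'\bigr)
 \cong\Hom_T^\bullet(K,yK').
\]
Hence there is an exact sequence
\[
 \Hom^i_T(\hat K,yK')\xrightarrow{g^*}\Hom^i_T(K,yK')\to\Hom_T^{i-1}(sK,yK').
\]
The second map is zero by the parity statement in Lemma~\ref{lem:parity}(b).
\end{proof}

\begin{proposition}
\label{prop:schur}
The family $\eta$ commutes with all elements of $\Hom^\bullet_G(\Av K,\Av K')$.
Consequently $\eta=0$ if $S\neq S'$, and $\eta$ is a scalar if $S=S'$.
\end{proposition}

\begin{proof}
Let $\pi\colon X\times X^m\to X$ be the projection. Adjunction gives
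\[
 \Hom_G^\bullet(\Av K,\Av K')=H_B^\bullet(X,\calG),\qquad
 \calG=\pi_*\mathcal Hom(p^*K,\widetilde{K'}[2N]).
\]
For a locally closed $B$-stable subset $i\colon C\hookrightarrow X$ put
$H(C)=H_B^\bullet(C,i^!\calG)$. By base change, the costalk of $\calG$ at the point
$y$ is $\operatorname{RHom}(K,yK')$, so
\[
 H(C_y)\cong\Hom_T^{\bullet+2\ell(y)}(K,yK').
\]
By Lemma~\ref{lem:parity}(b) these modules are free. For indecomposable $K$ and $K'$
they all have the same parity. Hence the long exact sequences attached to open and
closed unions of cells break up into short exact sequences. In particular
$H(\overline{C_y})$ embeds in $H(X)$ and surjects onto $H(C_y)$, with kernel
$\sum_{u<y}H(\overline{C_u})$.

Let $J\subset H(X)$ be the $R$-submodule of morphisms which commute with $\eta$.
We prove $H(\overline{C_y})\subset J$, for all $K$ and $K'$, by induction on
$\ell(y)$. The space $H(C_e)$ consists of the morphisms $\Av f$, so it lies in $J$.
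Now let $y=sw>w$. It is enough to show that $J\cap H(\overline{C_y})$ surjects onto
$H(C_y)$. Composition with $\Av g$ preserves $J$ and the supports, so by
Lemma~\ref{lem:factor} we may assume $K\in\calC_s$.

Then $\calG$ is $P_s$-equivariant. Composition with $\partial_s$ is, up to sign, the
operator of integration over $P_s/B$ on $H_B^\bullet(X,\calG)$. This operator acts
compatibly on $H(C)$ for all $P_s$-stable $C$. It preserves
$J\cap H(\overline{C_y})$, by Lemma~\ref{lem:demazure}.

Consider the $P_s$-orbit $O=C_w\cup C_y$, which is open in $\overline{C_y}$.
We have $D_{P_s}(O)\cong D_T(\mathrm{pt})$, and an object of this category with
$R$-free cohomology is a sum of shifts of the constant sheaf~\cite{bl94}. This
applies to the $!$-restriction of $\calG$ to $O$. For the constant sheaf,
integration over $P_s/B$ sends the class of the divisor $C_w\subset O$ to $1$, since
$P_s\times^BC_w\to O$ is an isomorphism. Therefore the image of
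\[
 H(\overline{C_w})\twoheadrightarrow H(C_w)\to H(O)
 \xrightarrow{\partial_s}H(O)\to H(C_y)
\]
generates $H(C_y)$ over $R$. As $H(\overline{C_w})\subset J$, the induction is
complete.

Since $\Av K$ and $\Av K'$ are sums of shifts of simple perverse sheaves, every linear
map $\Phi_S(K)\to\Phi_S(K')$ is induced by a morphism which acts as zero on
$\Phi_{S''}$ for all $S''\neq S$. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By~\eqref{eq:derived} and (Z2), a natural transformation $\Theta_S\to\Theta_{S'}$
induces maps $\Phi_S(\IC(\bw))\to\Phi_{S'}(\IC(\bw))$ of degree zero. They commute
with morphisms of all degrees in each of the $m$ factors. By the K\"unneth formula
they extend to a family $\eta$ as above.

A non-zero summand of $\Theta_S$ is exact, so it is non-zero on some tuple of simple
modules. By Lemma~\ref{lem:pairing}(b) it gives a non-zero summand of $\Phi_S$.
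Also $\Phi_S\neq0$, by the definition of $\calS$. Proposition~\ref{prop:schur} now
shows that the $\Theta_S$ are indecomposable and pairwise non-isomorphic.

Each $S$ has a $G$-type, so each $\Theta_S$ is a tensor functor by (b). Finally, a
natural transformation between functors which are exact in each variable is
determined by its value at projective generators. So endomorphism algebras are
finite dimensional, and the Krull--Schmidt theorem applied to (b) finishes the proof.
\end{proof}

\begin{corollary}
For fixed $\g$ and $r$, only finitely many indecomposable modules occur, up to
translation, as summands of regular blocks of tensor products of $r$ simple modules
with integral highest weights.
\end{corollary}

\begin{proof}
They are summands of the modules $\Theta_S(L(w_1),\dots,L(w_r))$.
\end{proof}

The indexing set can also be described without geometry. Let $B_w$ be the
indecomposable Soergel bimodule for $w$, so that $H_B^\bullet(X,\IC(w))=B_{\bar w}$.
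Form the tensor product of $B_{\bar w_1},\dots,B_{\bar w_m}$ over their \emph{left}
$R$-actions. The $m$ right actions make it a graded $R^{\otimes m}$-module, which we
denote by $B(\bw)$.

\begin{proposition}
\label{prop:soergel}
The indecomposable tensor functors in $r$ variables correspond bijectively to the
indecomposable summands of the modules $B(\bw)$, up to isomorphism and shift.
For a suitable choice of shifts, the graded multiplicities of these summands are
the polynomials $c_{\bw,S}$.
\end{proposition}

\begin{proof}
Put $\mathbb HA=H_G^\bullet(X^m,A)$, so that $\m{H}\Av\IC(\bw)=B(\bw)[N]$.
It suffices to show that
\[
 \Hom_G^\bullet(A,A')\to\Hom^\bullet_{R^{\otimes m}}(\mathbb HA,\mathbb HA')
\]
is bijective when $A$ and $A'$ are sums of shifts of objects of $\calS$.
Let $q$ be the map which projects one factor of $X^m$ to some $G/P_s$. Under
$\mathbb H$, the functor $q^*q_*$ becomes $R\otimes_{R^s}-$ in that factor. Both
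functors are self-adjoint up to the same shift, compatibly with $\mathbb H$. Up to
shift, every object of $\calS$ is a summand of a complex obtained by such functors
from the constant sheaf on the diagonal $D\cong X$. So we may assume that $A=\bbC_D$
and that $A'$ is the direct image of the constant sheaf on an iterated
$\mathbb P^1$-bundle over $D$. With $I=\ker(R^{\otimes m}\to R)$, we must show that
the cohomology of $A'$ with supports in $D$ is the submodule of $\mathbb HA'$
annihilated by $I$.

Stratify $X^m$ by the sets $G\times^B(C_{u_1}\times\dots\times C_{u_r})$, among which
$D$ is the closed one. By Lemma~\ref{lem:parity}(a), the cohomology with supports in
each stratum is even and free over the first copy of $R$. So these modules are the
layers of a filtration of $\mathbb HA'$. On such a layer,
$f_0\otimes\dots\otimes f_r$ acts as $f_0\,u_1(f_1)\cdots u_r(f_r)$. Thus $I$ kills
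the layer of $D$, while on each other layer some element of $I$ acts injectively.
\end{proof}

\begin{remark}
For $r=1$, the set $\calS$ corresponds to the $G$-orbits on $X\times X$, and we
recover the classification of projective functors on $\catO_0$. For
$\g=\mathfrak{sl}_2$, the elements of $\calS$ are the constant perverse sheaves on
$(\mathbb P^1)^m$ and on the diagonals where a given set of at least two coordinates
agree. So in this case there are $2^m-m$ indecomposable tensor functors.
\end{remark}

\section{Simple modules and gradings}
\label{sec:simple}

For simple modules $L_1,\dots,L_k\in\catO$, put
\[
 \mathsf p(L_1,\dots,L_k)=\sum_i\dim\sH^i(L_1\otimes\dots\otimes L_k)\,v^i.
\]

\begin{proposition}
\label{prop:poincare}
If the modules $L_j=\tau_{\lambda_j}L(w_j)$ are simple, then
\[
 \mathsf p(L_1,\dots,L_m)=
 \sum_{S\in\calS}d_S(\lambda_1,\dots,\lambda_m)\,c_{\bw,S}(v).
\]
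Let $V=(L_1\otimes\dots\otimes L_r)|_\nu$, where the block may be singular. Then:
\begin{enumerate}[(a)]
\item The multiplicity of $T(\xi)\in\catO_\nu$ in the $i$th term of the minimal
tilting complex of $V$ is the coefficient of $v^i$ in
$\mathsf p(L_1,\dots,L_r,L(\bar\xi))$.
\item $V$ is tilting if and only if $\mathsf p(L_1,\dots,L_r,L)$ is constant for all
simple $L\in\catO_{\nu^*}$.
\item $V$ is semisimple if and only if, for all simple $L\in\catO_{\nu^*}$,
\[
 \mathsf p(L_1,\dots,L_r,L)=\sum_{L'}[V:L']\,\mathsf p(L',L).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The formula follows from (Z1) and~\eqref{eq:zsimple}. Parts (a) and (b) follow from
Lemma~\ref{lem:pairing}(b). The condition in (c) is clearly necessary.

Suppose that $V$ is not semisimple. Then it has a subquotient which is a non-split
extension of two simple modules $L'$ and $L''$. In the Koszul grading of a block,
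simple modules are represented by linear complexes of tilting
modules~\cite{ma1,ma2}, and first extensions between them have degree one. So the
class $L'\to L''[1]$ is given by a non-zero chain map whose components have degree
zero in the positively graded endomorphism algebra of the characteristic tilting
module. Such a map is non-zero modulo the radical. By Lemma~\ref{lem:pairing}, some
connecting map $\sH^i(L'\otimes L)\to\sH^{i+1}(L''\otimes L)$ is non-zero. The total
dimension of $\sH^\bullet(-\otimes L)$ is subadditive on short exact sequences, so
the equality in (c) fails at $v=1$.
\end{proof}

Let $h_{x,y}(v)$ be the Kazhdan--Lusztig polynomials, normalised by $h_{y,y}=1$ and
$h_{e,s}=v$. Give each $T(z)$ its self-dual grading. A complex of graded tilting
modules is \emph{linear} if its $i$th term is a sum of modules $T(z)\langle i\rangle$.
We write $[V:L]_v$ for graded composition multiplicities.

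\begin{theorem}
\label{thm:graded}
There is a Koszul grading on $\catO_0$ for which every module
$V=\Theta_S(L(w_1),\dots,L(w_r))$ has a graded lift represented by a linear complex
of tilting modules. The graded multiplicities of this lift are
\[
 [V:L(y)]_v=\sum_{x,z\in W}
 c_{(w_1,\dots,w_r,\bar z),S}(-v)\;h_{\bar x,\bar z}(v^{-1})\,h_{x,y}(v).
\]
\end{theorem}

The grading filtration has semisimple layers. So Theorems~\ref{thm:main}(c)
and~\ref{thm:graded} together describe, layer by layer, every regular block of a
tensor product of simple modules.

\begin{proof}
By~\cite[Section~6.1]{bbd}, we may transport the triangulated categories generated by
our finitely many simple sheaves, together with $\boxtimes$ and $\Av$, to $\ell$-adic
sheaves over $\overline{\mathbb F}_q$. Let $\Fr$ denote pull-back by Frobenius. After
enlarging $q$, each $S\in\calS$ has a Weil structure $\Fr S\cong S$ which is pure of
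weight zero, as does each $L(w)$.

By Lemma~\ref{lem:exact} we can choose an isomorphism $\Psi_S\circ\Fr\cong\Psi_S$.
A Weil structure on $A\in\calH$ then gives an automorphism of $\Psi_S(A)$. Rescale the
isomorphism so that this automorphism is the identity for $A=S$. If $A$ is pure of
weight $i$, then $A$ is semisimple in $\calH$, and
$\Psi_S(A)=\Hom(S,A)\otimes\Psi_S(S)$ is pure of weight $i$.

Lemma~\ref{lem:pairing} and~\eqref{eq:derived} give natural isomorphisms
\[
 \Hom(\Omega V,K[i])\cong
 \Psi_S\bigl(\pH^i\Av(L(w_1)\boxtimes\dots\boxtimes L(w_r)\boxtimes K)\bigr).
\]
As a functor of $K$, the right hand side is isomorphic to its composite with $\Fr$.
By Yoneda's lemma this defines a Weil structure on $\Omega V$. Proper direct images
preserve purity, so $\Hom(\Omega V,L(z)[i])$ is pure of weight $i$ for all $z$ and $i$.

By~\cite[Section~4.4]{bgs}, the projective covers of the $L(z)$ have Weil structures
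for which the decomposition by Frobenius weights is a Koszul grading of
$\End(\bigoplus_zP(z))$. Let $Q^\bullet$ be the minimal projective complex of
$\Omega V$. By minimality, the Weil structure is represented by an isomorphism of
complexes $\Fr Q^\bullet\cong Q^\bullet$. Grouping its generalised eigenspaces by weight
makes $Q^\bullet$ a complex of graded projective modules. Since
$\Hom(Q^{-i},L(z))=\Hom(\Omega V,L(z)[i])$ is pure of weight $i$, the module $Q^{-i}$
is generated in degree $i$. Thus $Q^\bullet$ is linear.

Transport the grading to $\End(\bT)$ by $\Omega$. The induced grading on $\catO_0$ is
again Koszul~\cite{ma1}, and the minimal tilting complex $\Omega^{-1}Q^\bullet$ of $V$
is linear. Its zeroth cohomology is the required lift. By Lemma~\ref{lem:pairing}(b),
the multiplicities of $T(z)$ in this complex are the coefficients of
$c_{(w_1,\dots,w_r,\bar z),S}$. Take the graded Euler characteristic and use
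$[T(z):L(y)]_v=\sum_xh_{\bar x,\bar z}(v^{-1})h_{x,y}(v)$, see~\cite{so98,ma1}.
\end{proof}

\section{Canonical bases}
\label{sec:canonical}

Let $\g=\mathfrak{sl}_n$. Consider the quiver with a central vertex $0$ and $m$ arms
\[
 (j,1)\to(j,2)\to\dots\to(j,n-1)\to0,\qquad 1\leq j\leq m.
\]
Let $\bff$ be the positive part of the corresponding quantum group over
$\mathbb Q(v)$, with generators $\theta_k$ of degree $\alpha_k$ and canonical basis
$\bB$, see~\cite{lu93}. Put
\[
 \bd=n\alpha_0+\sum_{j,i}i\,\alpha_{(j,i)},\qquad
 \mathcal I=\sum_{k\neq0}\bff\theta_k,\qquad
 \bB^\circ=\{\,b\in\bB\cap\bff_\bd\mid b\notin\mathcal I\,\}.
\]

Define $e_\bi\in\bff$ for $\bi\in\{1,\dots,n\}^m$ as follows. Set
$e_{(n,\dots,n)}=\theta_0$. If $\bi'$ arises from $\bi$ by lowering $i_j$ by one, set
\begin{equation}
\label{eq:commutator}
 e_{\bi'}=\theta_ke_\bi-v\,e_\bi\theta_k,\qquad k=(j,i_j-1).
\end{equation}
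This is unambiguous, because generators from different arms commute. For
$\bx,\bw\in W^m$ put $\bx^{-1}(l)=(x_1^{-1}(l),\dots,x_m^{-1}(l))$ and
\[
 E_\bx=e_{\bx^{-1}(n)}\cdots e_{\bx^{-1}(2)}\,e_{\bx^{-1}(1)},\qquad
 a_\bw=\sum_{\bx\in W^m}\Bigl(\prod_{j=1}^mh_{x_j,\bar w_j}(v)\Bigr)E_\bx.
\]
Finally, let $\mathcal K(\beta)$ be the coefficient of $e^{-\beta}$ in
$\prod_{\alpha}(1-e^{-\alpha})^{1-r}$, where $\alpha$ runs over the positive roots of
$\g$. For $r=2$ this is Kostant's partition function.

\begin{theorem}
\label{thm:canonical}
There is a bijection $\bB^\circ\to\calS$, $b\mapsto S_b$, with the following properties.
\begin{enumerate}[(a)]
\item The polynomial $c_{\bw,S_b}(v)$ is the coefficient of $b$ in the expansion of
$a_\bw$ in the canonical basis.
\item Each $b\in\bB^\circ$ can be written as $b\equiv\sum_\bx q_\bx(v)E_\bx$ modulo
$\mathcal I$, with all $q_\bx$ regular at $v=-1$. For any such expression,
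\[
 d_{S_b}(\lambda_1,\dots,\lambda_m)=
 \sum_\bx q_\bx(-1)\,\mathcal K\Bigl(2\rho+\sum_{j=1}^m\bar x_j\cdot\lambda_j\Bigr).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We work over a finite field. To a mixed complex $A$ we attach the class
\[
 [A]=\sum_{i,k}(-1)^i(-v)^{-k}\,[\operatorname{gr}^W_k\pH^iA]
\]
in the $\mathbb Q(v)$-vector space with basis the geometric isomorphism classes of simple
perverse sheaves. Then $[\Av\IC(\bw)]=\sum_Sc_{\bw,S}(v)[S]$. Let $J_\bx$ be the extension by
zero of the constant perverse sheaf of weight zero on $C_{x_1}\times\dots\times C_{x_m}$.
By~\cite{kl},
\begin{equation}
\label{eq:kl}
 [\Av\IC(\bw)]=\sum_\bx\Bigl(\prod_jh_{x_j,\bar w_j}(v)\Bigr)[\Av J_\bx].
\end{equation}

By Lusztig's theorem~\cite{lu91,lu93}, $\bff$ embeds in the corresponding space of classes on
the representation spaces of the quiver, and $\bB$ goes to a set of distinct simple
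equivariant perverse sheaves. The product is the direct image from the variety of
representations equipped with a subrepresentation, normalised to commute with duality. We let
the right hand factor live on the subrepresentation.

In dimension $\bd$, the representations in which all arrows are injective form an open set.
It is a principal bundle over $X^m$ for the product of the general linear groups at the arm
vertices. Restriction and descent give a linear map $\operatorname{res}$ from $\bff_\bd$ to
classes on $X^m$. It kills some elements of $\bB$ and sends the others to distinct simple
perverse sheaves. It kills $\mathcal I$, since an injective representation has no simple
subrepresentation at an arm vertex. (Here `injective' refers to the arrows.)

Let $M_\bi$ be the injective representation which has dimension one at $0$ and at the vertices
$(j,i)$ with $i\geq i_j$, and is zero elsewhere. Then $e_\bi$ is the class of the extension by
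zero of the constant perverse sheaf on the orbit of $M_\bi$. This follows by induction
from~\eqref{eq:commutator}, because the new arrow is arbitrary in $\theta_ke_\bi$ and is zero
in $e_\bi\theta_k$. A filtration with subquotients of the form $M_\bi$ is the same as an
injective representation together with a full flag $F$ at the vertex $0$. The $l$th
subquotient is $M_{\bx^{-1}(l)}$ for all $l$ exactly when the flag of the $j$th arm has
position $x_j$ relative to $F$ for all $j$. Therefore
\[
 \operatorname{res}E_\bx=[\Av J_\bx],
\]
and $E_\bx$ is the extension by zero of its restriction. In particular, $\operatorname{res}$
is injective on the span of the $E_\bx$.

Next we show that the $E_\bx$ span $\bff_\bd$ modulo $\mathcal I$. The operators
\[
 \ad_k(u)=\theta_ku-v^{-(\alpha_k,\deg u)}u\theta_k,\qquad k\neq0,
\]
define the quantum adjoint action of the subalgebra generated by the arms. By the Serre
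relations, $\theta_0$ generates under this action a copy of the outer tensor product of $m$
natural representations. Its weight basis is $\{e_\bi\}$, so each $\ad_k(e_\bi)$ is zero or
some $e_{\bi'}$. Move the $\theta_k$ with $k\ne0$ to the right in a monomial of degree $\bd$.
Modulo $\mathcal I$, we obtain a $\mathbb Z[v^{\pm1}]$-combination of products of elements
$e_\bi$. Such a product has degree $\bd$ only if it is one of the $E_\bx$. Elements of $\bB$
are $\mathbb Z[v^{\pm1}]$-combinations of monomials in divided powers, and quantum factorials
do not vanish at $v=-1$. This gives the expression in (b).

It follows that $\ker\operatorname{res}=\mathcal I\cap\bff_\bd$. So
$\operatorname{res}b=[S_b]$ for $b\in\bB^\circ$, where the $S_b$ are distinct simple perverse
sheaves, and these classes form a basis of the span of the $[\Av J_\bx]$. By~\eqref{eq:kl} this
is also the span of the classes $[\Av\IC(\bw)]=\operatorname{res}a_\bw$. Hence the $S_b$ are
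precisely the elements of $\calS$, and (a) holds.

For (b), set $v=-1$. Then $[A]$ becomes the usual class of $A$ in the Grothendieck group, and
$[J_\bx]$ becomes the class of $\Delta(\bar x_1)\boxtimes\dots\boxtimes\Delta(\bar x_m)$.
By (Z1), the linear form $[S]\mapsto d_S(\lambda_1,\dots,\lambda_m)$ sends $[\Av J_\bx]$ to
\[
 \sum_i(-1)^i\dim\sH^i(V),\qquad V=\bigotimes_j\Delta(\bar x_j\cdot\lambda_j).
\]
From the standard complex, this number is the constant term of
$e^{2\rho}\prod_\alpha(1-e^{-\alpha})^2\operatorname{ch}V$. It equals
$\mathcal K(2\rho+\sum_j\bar x_j\cdot\lambda_j)$.
\end{proof}

Thus, for given $n$ and $r$, one weight space of $\bff$ makes Theorem~\ref{thm:main}(c),
Proposition~\ref{prop:poincare} and Theorem~\ref{thm:graded} explicit for all integral
highest weights at once.

\begin{corollary}
\label{cor:count}
The number of indecomposable tensor functors in $r$ variables for $\mathfrak{sl}_n$ is the
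coefficient of $e^{\bd}$ in $\prod_\beta(1-e^\beta)^{-\operatorname{mult}\beta}$. The product
runs over those positive roots of the Kac--Moody algebra of the graph which involve $\alpha_0$.
\end{corollary}

\begin{proof}
By the Poincar\'e--Birkhoff--Witt theorem, this product is the character of $\bff/\mathcal I$.
\end{proof}

\section{An example: $\mathfrak{sl}_3(\bbC)$}
\label{sec:example}

Let $n=3$ and $r=2$. The graph is of type $\widetilde E_6$, and $\bd$ is its minimal imaginary
root, which has multiplicity $6$. The roots with $\alpha_0$-coefficient one are the $27$
degrees of the elements $e_\bi$. There are $(3!)^2=36$ ways to write $\bd$ as a sum of three of
them, and $27$ ways to write it as the sum of one of them and a root with
$\alpha_0$-coefficient two. By Corollary~\ref{cor:count} there are $6+36+27=69$ indecomposable
tensor functors.

Let $s$ and $t$ be the simple reflections. Up to symmetry, the only entry of K\aa hrstr\"om's
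table for $G$ which is neither simple nor zero is $Y=G_{L(s)}L(t)$,
see~\cite[Table~1]{ka}. We evaluate all $69$ functors at the pair $(L(s),L(t))$.

Write a point of $X^3$ as three flags $p_j\in l_j$ in $\mathbb P^2$. All Schubert varieties are
smooth. So $\Av\IC(s,t,\bar z)$ is the direct image of the constant perverse sheaf on the variety
of additional flags $p\in l$ such that $p\in l_1$, $p_2\in l$, and the condition in the middle
column of Table~\ref{tab:sl3} holds. In the table, $S_0$ is the constant perverse sheaf on $X^3$,
and brackets denote the intersection cohomology sheaf of the indicated locus.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|l|}
\hline
$z$ & condition & $\Av\IC(s,t,\bar z)$\\
\hline\hline
$sts$ & none & $S_0[1]\oplus S_0[-1]\oplus\langle p_2\in l_1\rangle$\\
\hline
$ts$ & $p\in l_3$ & $S_0\oplus\langle l_1=l_3\rangle\oplus\langle p_2\in l_1\cap l_3\rangle$\\
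\hline
$st$ & $p_3\in l$ & $S_0\oplus\langle p_2=p_3\rangle\oplus\langle p_2,p_3\in l_1\rangle$\\
\hline
$s$ & $l=l_3$ & $\langle p_2\in l_3\rangle\oplus\langle p_2\in l_1=l_3\rangle$\\
\hline
$t$ & $p=p_3$ & $\langle p_3\in l_1\rangle\oplus\langle p_2=p_3\in l_1\rangle$\\
\hline
$e$ & $p=p_3$, $l=l_3$ & $\langle p_2\in l_3,\ p_3\in l_1\rangle$\\
\hline
\end{tabular}
\caption{The decompositions which govern $L(s\cdot\lambda)\otimes L(t\cdot\mu)$.}
\label{tab:sl3}
\end{table}

In the first row the fibre is a projective line, which degenerates to two lines over the divisor
$p_2\in l_1$. In the other rows the map is semismall and birational onto its image. The summands
after the first come from the loci of codimension two in the image over which the fibre is a line.

Each $S\neq S_0$ occurs at most once in the table, and without shift. So $\Theta_S(L(s),L(t))$ is
$T(z)$ if $S$ occurs in row $z$, and is zero if $S$ does not occur. The module
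$\Theta_{S_0}(L(s),L(t))$ is represented by the linear complex
\[
 T(sts)\langle-1\rangle\to T(st)\oplus T(ts)\to T(sts)\langle1\rangle.
\]
By Theorem~\ref{thm:graded}, its layers are $L(sts)$, then $L(st)\oplus L(ts)$, then $L(sts)$.
It is a summand of $Y$, which has length four by~\cite{ka}, so it equals $Y$.

The sheaf $S_0$ corresponds to the trivial module, so $d_{S_0}(\lambda,\mu,\nu^*)$ is the
Littlewood--Richardson coefficient $c_{\lambda\mu}^\nu=[L(\lambda)\otimes L(\mu):L(\nu)]$.
Theorem~\ref{thm:main}(c) now gives, for all dominant $\lambda$, $\mu$ and $\nu$,
\[
 \bigl(L(s\cdot\lambda)\otimes L(t\cdot\mu)\bigr)\pr\nu\cong
 (\tau_\nu Y)^{\oplus c_{\lambda\mu}^\nu}\oplus(\text{a tilting module}).
\]

\end{document}
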